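\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{prob}[prop]{Problem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title{Relational complexity: partitions and large-base groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study actions of large relational complexity, and answer two questions of Cherlin. The first concerns the action on partitions into $a$ blocks of size $b$. For $a\ge 3$, we show that the relational complexity of $\Sym(ab)$ is asymptotic to $\frac12a(\log_2b)^2$ as $b\to\infty$, and that the relational complexity of $\Alt(ab)$ is exactly $a(b-1)-2$ once $b\ge32$. We also treat $a=2$, where the answer for the symmetric group depends on the power of $2$ dividing $b$.

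The second question asks which primitive groups of degree $n$ have relational complexity much larger than $\log n$. We answer it with a formula that holds for every finite primitive group, up to an error $O(\log n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

Our subject is the following pair of problems, which are due to Cherlin (see \cite{cherlin1,cherlin2,talk}).

\begin{prob}\label{prob}\leavevmode
\begin{enumerate}
\item Find, roughly or (preferably) exactly, the relational complexity of the symmetric and alternating groups acting on partitions into blocks of equal size.
\item Determine roughly the finite primitive groups whose relational complexity is much larger than the logarithm of the degree.
\end{enumerate}
\end{prob}

The relational complexity $\RC(G)$ of a permutation group $G$ is the least $r\ge2$ such that the orbits of $G$ on $r$-tuples determine its orbits on tuples of every length. Precise definitions are in \S\ref{s: background}. Equivalently, it is the least arity of a homogeneous relational structure with automorphism group $G$, and this is how it arises in model theory \cite{cherlin1}. All logarithms in this paper are to base $2$, and all implied constants are absolute.

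The symmetric and alternating groups have two natural families of primitive actions, on subsets and on partitions. The first family is well understood. For $k\le m/2$, Cherlin, Martin and Saracino \cite{cms} proved that
\begin{equation}\label{e: cms}
\RC(\Sym(m)\text{ on $k$-subsets})=\lfloor\log k\rfloor+2,
\end{equation}
and Cherlin \cite{cherlin2} found the corresponding value for $\Alt(m)$. Much less has been known about the second family. Gill and Spiga \cite{gs} proved that its faithful members are not binary, that is, they have relational complexity at least $3$. We recall that Cherlin's lectures also report joint work with Wiscons on blocks of size $2$, and suggest $a(b-1)$ as an approximate value for the alternating group when there are $a$ blocks of size $b$. For the symmetric group we know of no earlier determination of even the order of magnitude.

For $a,b\ge2$, write $\Pi(a,b)$ for the set of partitions of $\{1,\dots,ab\}$ into $a$ blocks of size $b$. Our first two results deal with Problem~\ref{prob}(1).

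\begin{thma}
Let $G=\Sym(ab)$ act on $\Pi(a,b)$, and put $\beta=\log b$.
\begin{enumerate}
\item Suppose that $a\ge3$. Then $\RC(G)=\Theta(a\beta^2)$ and, as $b\to\infty$,
\[
\RC(G)=\tfrac12a\beta^2+O(a\beta\log\beta).
\]
\item Suppose that $a=2$. Let $2^v$ be the largest power of $2$ dividing $b$, and let $s=\min\{v,\lfloor\beta/2\rfloor\}$. Then $\RC(G)=\Theta((v+1)\beta)$ and, as $b\to\infty$,
\[
\RC(G)=s(\beta-s)+O(\beta\log\beta).
\]
\end{enumerate}
\end{thma}

\begin{thmb}
Let $G=\Alt(ab)$ act on $\Pi(a,b)$. Then $\RC(G)=\Theta(ab)$ and, if $b\ge32$,
\[
\RC(G)=\begin{cases}2b-3&\textrm{when }a=2,\\ a(b-1)-2&\textrm{when }a\ge3.\end{cases}
\]
\end{thmb}

We turn to Problem~\ref{prob}(2). Call a primitive group $G$ a \emph{large-base group} if
\begin{equation}\label{e: large}
\Alt(m)^r\le G\le\Sym(m)\wr\Sym(r),
\end{equation}
where $m\ge5$, $r\ge1$, and the wreath product acts on $r$-tuples of $k$-subsets of $\{1,\dots,m\}$, for some $1\le k\le m/2$. Gill, Lod\`a and Spiga \cite{glos} showed that every other primitive group of degree $n$ has relational complexity $O(\log n)$. Kelsey and Roney-Dougal \cite{krd} sharpened their bound to
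\begin{equation}\label{e: krd}
\RC(G)\le5\log n+1.
\end{equation}
(It does no harm that we insist on $m\ge5$. A primitive group of the form \eqref{e: large} with $m\le4$ has a regular normal subgroup, and then $\RC(G)\le\log n+2$ by \cite{glos}.) There are finer recent results for affine groups, by del Valle, Gill and Spiga \cite{dgs}, and for diagonal groups, by Huang and Roney-Dougal \cite{hrd}. What has remained open, as is pointed out in \cite{glos}, is to decide which large-base groups really exceed the logarithmic bound.

The answer depends on one integer. Let $G$ be as in \eqref{e: large}. Then $\overline G=G/\Alt(m)^r$ acts on $\{\pm1\}^r$ by signed permutations: the image of $(g_1,\dots,g_r)\pi$ sends $x$ to the vector whose entry in position $j^\pi$ is $\sgn(g_j)x_j$. Take a colouring $c$ of $\{1,\dots,r\}$ and two vectors $x,y\in\{\pm1\}^r$. A set $R$ of colours is an \emph{obstruction} for $(c,x,y)$ if no colour-preserving element of $\overline G$ sends $x$ to a vector that agrees with $y$ in all positions with colour in $R$. Let $w(G)$ be the largest size of an inclusion-minimal obstruction, over all choices of $(c,x,y)$, and let $w(G)=0$ if there are no obstructions. Thus $0\le w(G)\le r$, and $w(G)$ depends only on the signed permutation group $\overline G$.

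\begin{thmc}
Let $G$ be a large-base group with parameters $m,k,r$. Then
\[
w(G)(m-4)\ \le\ \RC(G)\ \le\ w(G)(m-1)+(2r-1)(\log k+2).
\]
\end{thmc}

Here $n=\binom mk^r$, so that $\log n\ge r\log m$ and $\log n=\Theta(rk\log(m/k))$. In particular $|\RC(G)-w(G)m|\le3\log n$. Together with \eqref{e: krd}, this settles Problem~\ref{prob}(2):

\begin{cor}\label{c: large}
Every primitive group $G$ of degree $n$ satisfies
\[
|\RC(G)-w(G)m|\le5\log n+1,
\]
where $w(G)m$ is read as $0$ if $G$ is not a large-base group. Hence, along a sequence of primitive groups, $\RC(G)/\log n\to\infty$ if and only if all but finitely many terms are large-base groups and
\[
\frac{w(G)\,m}{rk\log(m/k)}\to\infty .
\]
\end{cor}

Our lower-bound arguments resemble an idea that Gill and Spiga \cite{gs} introduced for Cherlin's conjecture on binary groups, a conjecture later proved in \cite{glis}. One finds a subset of the domain on which the group induces enough permutations to imitate a certain map locally, although it does not induce that map. They call this a \emph{forbidden configuration}, and their beautiful subsets are the main examples. To rule out a binary action, one configuration of bounded size is enough. Here we construct very large configurations, and then prove that they are essentially as large as possible.

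\subsection{Implications, and limitations}

Theorem~A shows that partitions behave quite differently from subsets: the logarithm in \eqref{e: cms} is squared. When $a=2$ there is no smooth answer at all, since the relational complexity has order $\log b$ for odd $b$, and is asymptotic to $\frac14(\log b)^2$ when $b$ is a power of $2$.

Three examples illustrate Theorem~C. First, $w(G)=0$ if and only if $G\ge\Sym(m)^r$, as one sees by using an injective colouring. Second, $w(\Alt(m)\wr\Sym(r))=1$, because the colour classes can be permuted independently. Third, the subgroup of $\Sym(m)\wr\Sym(r)$ defined by $\prod_j\sgn(g_j)=1$ has $w(G)=r$, so its relational complexity is about $rm$.

We do not obtain an exact formula for the symmetric group on partitions, nor for the alternating group when $b<32$. Some restriction on $b$ is needed in Theorem~B. The action of $\Alt(8)$ on $\Pi(2,4)$ is that of $\PSL_4(2)$ on $2$-spaces, and its relational complexity is $5$, in agreement with our formula. But the action of $\Alt(6)$ on $\Pi(2,3)$ is that of $\PSL_2(9)$ on the projective line, and here the value is $4$. Both values are recorded in \cite{fkr}.

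\subsection{Structure and attributions}

Section~\ref{s: background} contains the definitions and some general lemmas. Theorems~A, B and C are proved in \S\ref{s: sym}, \S\ref{s: alt} and \S\ref{s: large} respectively. The classification of finite simple groups enters only in Corollary~\ref{c: large}, through \eqref{e: krd}.

We take the term ``forbidden configuration'' from \cite{gs}, and draw on two earlier sources. Lemma~\ref{l: cube} is the standard fact behind \eqref{e: cms}, and a product of two logarithms already appears in the work on wreath products in \cite{cms}. The separating families and the forest in \S\S\ref{s: alt}--\ref{s: large} are adapted from Cherlin's treatment of $\Alt(m)$ on subsets \cite{cherlin2}; the forest argument goes back to Bondy \cite{bondy}.

\section{Background lemmas}\label{s: background}

Let a finite group $G$ act on a finite set $\Omega$, and write $[t]=\{1,\dots,t\}$. Two tuples $I,J\in\Omega^t$ are \emph{equivalent} if $I^g=J$ for some $g\in G$. For $S\subseteq[t]$, let $I_S$ be the subtuple of $I$ indexed by $S$. The pair $(I,J)$ is \emph{$r$-subtuple complete} if $I_S$ and $J_S$ are equivalent whenever $|S|\le r$. The \emph{relational complexity} $\RC(G)$ is the least $r\ge2$ such that every $r$-subtuple complete pair consists of equivalent tuples.

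We call $(I,J)$ \emph{critical} if $I$ and $J$ are inequivalent, but $I_S$ and $J_S$ are equivalent for every proper subset $S$ of $[t]$. So $\RC(G)$ is the greatest length of a critical pair, or $2$ if this is larger.

Write $\ell(H)$ for the greatest length of a chain of subgroups in a finite group $H$. This function is monotone on subgroups and additive in extensions. Cameron, Solomon and Turull \cite{cst} proved that $\ell(\Sym(q))=\lceil3q/2\rceil-1-q_*$, where $q_*$ is the number of ones in the binary expansion of $q$. The values for $q=1,\dots,7$ are $0,1,2,4,5,6,7$. Hence, for all $q\ge1$,
\begin{equation}\label{e: cst}
\ell(\Sym(q))\le\tfrac32q\qquad\textrm{and}\qquad\ell(\Sym(q))\le\tfrac12q\log q .
\end{equation}

The first two lemmas are standard.

\begin{lem}\label{l: cosets}
Let $T_1,\dots,T_p$ be subsets of a finite group $H$, each of which is empty or a right coset of a subgroup. Suppose that their intersection is empty, and that no proper subfamily has empty intersection. Then $p\le\ell(H)+1$. If $p\ge2$, then $|T_j|\ge2^{p-2}$ for every $j$.
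\end{lem}

\begin{proof}
By minimality, the sequence $H,\ T_1,\ T_1\cap T_2,\ \dots,\ T_1\cap\dots\cap T_{p-1}$ is strictly decreasing and its terms are non-empty. They are therefore cosets of a strictly decreasing chain of subgroups. Both claims follow, since any $T_j$ may be placed first.
\end{proof}

Applying this to the sets $\{g\in G\mid I_j^g=J_j\}$ for a critical pair, we see that
\begin{equation}\label{e: length}
\RC(G)\le\max\{2,\ell(G)+1\}.
\end{equation}

\begin{lem}\label{l: cube}
Let $f$ be a non-zero integer-valued function on a product of $d$ finite sets. Suppose that the sum of $f$ over any one variable, with the others held fixed, is zero. Then $f$ is non-zero at $2^d$ or more points.
\end{lem}

\begin{proof}
This is clear for $d=0$. For $d\ge1$, at least two values of the last variable give non-zero functions of the other variables, and induction applies to each of them.
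\end{proof}

From here until the end of \S\ref{s: alt}, we write $N=ab$, $\beta=\log b$ and $\Pi=\Pi(a,b)$. The elements of $[N]$ are \emph{points}. The \emph{cells} of a family of partitions are the parts of their common refinement. A group \emph{moves} a set of points if it does not fix that set setwise.

The next lemma says that permuting blocks is expensive, because it forces cells to shrink.

\begin{lem}\label{l: length}
Let $\Gamma\le\Sym(N)$ fix each of the partitions $P_1,\dots,P_n\in\Pi$, where $n\ge1$, and let $H$ be the group that $\Gamma$ induces on their cells. Let $U$ be a set of points and let $\kappa>0$. Suppose that each block of each $P_i$ that is moved by $\Gamma$ contains at least $\kappa$ points of $U$. Then
\[
\ell(H)\le\frac{|U|(\beta+3)}{2\kappa}.
\]
In particular, we always have $\ell(H)\le a(\beta+3)/2$.
\end{lem}

\begin{proof}
Let $\Gamma_i$ be the normal subgroup of $\Gamma$ that fixes every block of $P_1,\dots,P_i$. Then $H\cong\Gamma/\Gamma_n$. At most $|U|/\kappa$ blocks of $P_1$ are moved, so $\ell(\Gamma/\Gamma_1)\le3|U|/(2\kappa)$ by \eqref{e: cst}.

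Let $i\ge2$. For a block $B$ of $P_i$, and for $x\in B$, let $o_i(B)=o_i(x)$ be the length of the $\Gamma_{i-1}$-orbit of $B$. The group $\Gamma_{i-1}/\Gamma_i$ embeds in the product of the symmetric groups on these orbits. So \eqref{e: cst} gives
\[
\ell(\Gamma_{i-1}/\Gamma_i)\le\frac12\sum_{B\in P_i}\log o_i(B)\le\frac1{2\kappa}\sum_{x\in U}\log o_i(x).
\]
Now $\Gamma_{i-1}$ fixes every cell of $P_1,\dots,P_{i-1}$, so such a cell meets all blocks in one orbit in sets of the same size. Adding $P_i$ therefore divides the size of the cell containing $x$ by at least $o_i(x)$. This cell starts with size $b$, whence $\sum_{i\ge2}\log o_i(x)\le\beta$. Summing over $i$ gives the bound. For the last statement take $U=[N]$ and $\kappa=b$.
\end{proof}

\subsection{Forbidden configurations}

Let $I,J\in\Omega^t$ be inequivalent. An index is \emph{essential} if the tuples become equivalent when it is deleted. If there are at least $e$ essential indices, we call $(I,J)$ a \emph{forbidden configuration of weight $e$}. The following is analogous to the principle of \cite[\S2.1]{gs}, and is stated for an arbitrary arity.

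\begin{lem}\label{l: forbidden}
If there is a forbidden configuration of weight $e$, then $\RC(G)\ge e$.
\end{lem}

\begin{proof}
Any set of at most $e-1$ indices omits an essential one. So the pair is $(e-1)$-subtuple complete.
\end{proof}

The model to keep in mind is the six-point example of \cite[\S2.1]{gs}, in which the group induces $(1\,2)(3\,4)$ and $(1\,2)(5\,6)$, but not $(1\,2)$. With $e$ pairs in place of three, a group that can interchange the members of any two pairs, but not of the first pair alone, has a forbidden configuration of weight $e$. Here is a first instance, which we shall need when $b$ is bounded.

\begin{lem}\label{l: cycle}
Let $G$ be $\Sym(N)$ or $\Alt(N)$, acting on $\Pi$. Then $\RC(G)\ge\lfloor(a-1)/2\rfloor$.
\end{lem}

\begin{proof}
Put $e=\lfloor(a-1)/2\rfloor$; we may assume that $e\ge3$. Take $P\in\Pi$ and label $2e$ of its blocks as $B_{j,\alpha}=\{(j,\alpha,1),\dots,(j,\alpha,b)\}$, for $j\in\Z/e\Z$ and $\alpha\in\F_2$. At least one block is left over. Obtain $R_j$ from $P$ by interchanging $(j,\alpha,1)$ with $(j+1,\alpha,1)$, for both values of $\alpha$. Obtain $R_0^*$ from $P$ by interchanging $(0,\alpha,1)$ with $(1,\alpha+1,1)$, again for both values. Set
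\[
I=(P,R_0,R_1,\dots,R_{e-1}),\qquad J=(P,R_0^*,R_1,\dots,R_{e-1}).
\]

Suppose that $I^g=J$. For each $j$, the element $g$ permutes the four blocks of $P$ that are not blocks of $R_j$. As $e\ge3$, it follows that $B_{j,\alpha}^g=B_{j,\alpha+h_j}$ for some $h_j\in\F_2$. There is a block of $R_j$ meeting both $B_{j,\alpha}$ and $B_{j+1,\alpha'}$ exactly when $\alpha=\alpha'$, whereas for $R_0^*$ the condition is $\alpha\ne\alpha'$. Hence $h_0+h_1=1$, and $h_j+h_{j+1}=0$ for $j\ne0$. These equations sum to $0=1$, a contradiction.

If the $j$th equation is dropped, the rest have a solution $h$. The permutation $(i,\alpha,l)\mapsto(i,\alpha+h_i,l)$ then carries $I$ to $J$ in every entry except that of $R_j$. It can be made even by a transposition in the left-over block. So we have a forbidden configuration of weight $e$.
\end{proof}

\section{Symmetric groups on partitions}\label{s: sym}

In this section $G=\Sym(N)$ acts on $\Pi$, and $v$ and $s$ are as in Theorem~A.

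\begin{prop}\label{p: upper}
A critical pair for $G$ has length at most $\frac a2(\beta+1)(\beta+5)$. If $a=2$, its length is at most $1+\beta+p(\beta+4-p)$ for some integer $p$ with $0\le p\le v+2$.
\end{prop}

\begin{prop}\label{p: lower}\leavevmode
\begin{enumerate}
\item If $a\ge3$ and $\lambda:=\lfloor\beta-3\log\beta\rfloor\ge3$, then $\RC(G)\ge(\lambda-1)\lfloor a(\lambda-1)/2\rfloor$.
\item If $a=2$ and $b\ge64$, then $\RC(G)\ge(s+1)(\beta-s-\log(s+5))$.
\end{enumerate}
\end{prop}

We first deduce Theorem~A from these two statements.

\begin{proof}[Proof of Theorem A]
Let $a\ge3$. The two propositions give the asymptotic formula, and hence the order of magnitude when $b$ exceeds an absolute constant. For bounded $b$, the lower bound comes from Lemma~\ref{l: cycle}.

Let $a=2$. The function $z(\beta-z)$ increases on $[0,\beta/2]$, has its maximum at $\beta/2$, and has derivative at most $\beta$ for $z\ge0$. So $p(\beta-p)\le s(\beta-s)+2\beta$ whenever $0\le p\le v+2$. As $v\le\beta$, Proposition~\ref{p: upper} gives $\RC(G)\le s(\beta-s)+O(\beta)$. With Proposition~\ref{p: lower}, this proves the asymptotic formula. It also gives the order of magnitude, because $s+1\ge(v+1)/2$, and $\beta-s-\log(s+5)\ge\beta/4$ for large $b$.
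\end{proof}

\subsection{Proving Proposition~\ref{p: upper}}

Let $I=(P_1,\dots,P_t)$ and $J=(Q_1,\dots,Q_t)$ form a critical pair.

\smallskip

\noindent\textsc{Step 1. }There is a non-empty set $S\subseteq[t]$ with $|S|\le1+a\beta/2$ and with the following property:
\begin{equation}\label{e: pinned}
\begin{array}{c}
\textrm{for each $i\in[t]$, a permutation that fixes $P_i$ and every cell of $I_S$}\\
\textrm{also fixes every block of $P_i$.}
\end{array}
\end{equation}

\smallskip

\noindent Start with $S=\{1\}$, and consider the sum $\sum_x\log|C(x)|$, where $C(x)$ is the cell of $I_S$ containing the point $x$. This sum is non-negative and initially equals $N\beta$. Suppose that \eqref{e: pinned} fails for $i$, through a permutation taking a block $B$ of $P_i$ to another block $B'$. Then $|B\cap C|=|B'\cap C|\le|C|/2$ for every cell $C$. So adding $i$ to $S$ lowers the sum by at least $2b$. This can happen at most $N\beta/(2b)=a\beta/2$ times, which proves Step~1.

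If $S=[t]$, both assertions of the proposition hold, the second with $p=0$. Otherwise we may replace $J$ by an equivalent tuple and assume that $I_S=J_S$. For the rest of the proof, a cell is a cell of $I_S$, and $H$ is the group induced on the cells by the stabilizer of $I_S$.

For $D\subseteq[t]\setminus S$, let $T(D)$ be the set of elements of $H$ induced by permutations that carry $I_{S\cup D}$ to $J_{S\cup D}$. This set is empty or a right coset, and it decreases as $D$ grows. Moreover $T(\emptyset)=H$, and $T(D)$ is empty exactly when $D=[t]\setminus S$. Call a non-empty set $D$ \emph{irreducible} if
\[
T(D)\ne\bigcap_{D'\subsetneq D}T(D').
\]

\smallskip

\noindent\textsc{Step 2. }If $D$ is irreducible, then $|D|\le\beta+1$.

\smallskip

\noindent We may assume that $|D|\ge2$. Choose $\sigma\notin T(D)$ that lies in $T(D')$ for all $D'\subsetneq D$. Let $i\in D$. Some permutation induces $\sigma$ and carries $P_i$ to $Q_i$. By \eqref{e: pinned}, all such permutations give the same bijection $\sigma_i$ from the blocks of $P_i$ to the blocks of $Q_i$. For a cell $C$ and blocks $B_i\in P_i$, put
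\[
f_C\big((B_i)_{i\in D}\big)=\Big|C\cap\bigcap_{i\in D}B_i\Big|-\Big|C^\sigma\cap\bigcap_{i\in D}B_i^{\sigma_i}\Big|.
\]
The sum of $f_C$ over the variable $B_i$ is zero, because $\sigma\in T(D\setminus\{i\})$.

If every $f_C$ were zero, there would be a permutation mapping each intersection on the left onto the corresponding intersection on the right, and this would put $\sigma$ in $T(D)$. So $f_C\ne0$ for some $C$. The absolute values of $f_C$ sum to at most $2|C|$, and Lemma~\ref{l: cube} yields
\begin{equation}\label{e: cell}
|C|\ge2^{|D|-1}\quad\textrm{whenever }f_C\ne0.
\end{equation}
Since $|C|\le b$, Step~2 follows.

\smallskip

\noindent\textsc{Step 3. }The general bound.

\smallskip

\noindent By induction on $|D|$, each $T(D)$ is the intersection of $H$ with the sets $T(D')$ for irreducible $D'\subseteq D$. So we can choose irreducible sets $D_1,\dots,D_p$, as few as possible, such that $\bigcap_jT(D_j)$ is empty. Then $T(\bigcup_jD_j)$ is empty, and hence
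\begin{equation}\label{e: cover}
t\le|S|+|D_1|+\dots+|D_p|.
\end{equation}
Lemmas~\ref{l: cosets} and~\ref{l: length} give $p\le a(\beta+3)/2+1$. Therefore
\[
t\le1+\frac{a\beta}2+(\beta+1)\Big(\frac{a(\beta+3)}2+1\Big)\le\frac a2(\beta+1)(\beta+5).
\]

\smallskip

\noindent\textsc{Step 4. }The case $a=2$.

\smallskip

\noindent A non-identity element of $H$ interchanges the two blocks of some $P_i$ with $i\in S$, and so fixes no cell. Thus $H$ is an elementary abelian $2$-group acting semiregularly on the cells. It preserves their sizes, so $|H|$ divides $2b$. By Lemma~\ref{l: cosets}, $p\le v+2$. In view of \eqref{e: cover}, it remains to show that each $D=D_j$ satisfies $|D|\le\beta+4-p$. This is clear if $|D|=1$, and it follows from Step~2 if $p=1$. So assume that $|D|\ge2$ and $p\ge2$. Then $|T(D)|\ge2^{p-2}$ by Lemma~\ref{l: cosets}.

Label the two blocks of each partition by the elements of $\F_2$. For $x\in\F_2^{S\cup D}$, let $n_I(x)$ be the number of points whose vector of labels with respect to $I$ is $x$, and define $n_J$ similarly. The maps $\sigma$ and $\sigma_i$ of Step~2 amount to translation by some vector $z$. The functions $f_C$ are the restrictions of $f(x)=n_I(x)-n_J(x+z)$ obtained by fixing the coordinates in $S$.

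As $T(D)$ is non-empty, $n_J$ is a translate of $n_I$. Hence every translation that preserves $n_I$ preserves $f$. The stabilizer of $I_{S\cup D}$ acts by such translations, and it induces on the cells a semiregular group of order $|T(D)|$. It follows that $f_C\ne0$ for at least $2^{p-2}$ cells $C$. By \eqref{e: cell}, we get $2^{p-2}2^{|D|-1}\le2b$, as required.\qed

\subsection{Proving Proposition~\ref{p: lower}}

The upper bound is the product of two factors, the number of sets $D_j$ and their size. To make both large, we take a long inconsistent system of linear equations, as in Lemma~\ref{l: cycle}, and spread each equation over about $\beta$ partitions.

Let $u$ and $M$ be positive integers such that $u$ divides $b$ and $M\ge2u$. A \emph{system of atoms} is a partition of $[N]$ into sets, called \emph{atoms}, with the following properties:
\begin{itemize}
\item the size of each atom is a multiple of $u$, and is at most $M$;
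\item the atoms of size $u$, which we call \emph{small}, contain at least $2aM$ points in total.
\end{itemize}
Note that this forces $b\ge2M\ge4u$. We fix a system of atoms for the next three lemmas.

\begin{lem}\label{l: pack}
Take $c$ bins of capacity $b$, where $1\le c\le a$. Suppose that the number of points already in each bin is a multiple of $u$ and is at most $M$. Take a family of atoms that includes all the small ones, and whose total size equals the unused capacity. Then these atoms can be distributed, without being split, so that every bin is full and contains at least two small atoms.
\end{lem}

\begin{proof}
Apart from the small atoms, at most $c(b-2M)$ points are involved. So we can place the other atoms one at a time, each in a bin that currently holds at most $b-2M$ points. After this, the free space in each bin is a multiple of $u$ and is at least $M$. Fill it with small atoms.
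\end{proof}

Let $\Lambda_0$ be the set of members of $\Pi$ whose blocks are unions of atoms.

\begin{lem}\label{l: pin}
A permutation $g$ that fixes every member of $\Lambda_0$ fixes every atom setwise.
\end{lem}

\begin{proof}
By Lemma~\ref{l: pack}, some $P\in\Lambda_0$ has two small atoms in every block. Let $A$ and $A'$ be small atoms in different blocks of $P$, and interchange them to get $P'\in\Lambda_0$. The only cells of $(P,P')$ of size $u$ are $A$ and $A'$, so $g$ fixes $A\cup A'$. As there are at least two choices for $A'$, we see that $g$ fixes $A$.

Thus $g$ fixes every small atom. By Lemma~\ref{l: pack} again, any two other atoms lie in different blocks of some member of $\Lambda_0$ that has a small atom in each block. These blocks are fixed by $g$, and the result follows.
\end{proof}

The next lemma provides our main forbidden configuration.

\begin{lem}\label{l: main}
Let $P_1,\dots,P_n\in\Pi$, where $n\ge0$, and let two blocks of each $P_i$ be labelled $0$ and $1$. Let $e\ge1$ and $d\ge2$, and suppose that the following conditions hold.
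\begin{enumerate}
\item Each atom $A$ is identified with a product $\F_2^{E(A)}\times W(A)$, where $E(A)\subseteq[n]$. For $i\in E(A)$, the point $(\alpha,w)$ lies in the block of $P_i$ labelled $\alpha_i$. For $i\notin E(A)$, the atom $A$ lies inside an unlabelled block of $P_i$.
\item There are distinct atoms $Y_1,\dots,Y_e$, of sizes divisible by $2u$, with $W(Y_j)=\F_2^{d-1}$.
\item There are linear forms $\chi_1,\dots,\chi_e$ on $\F_2^n$ such that $\chi_j$ involves only coordinates in $E(Y_j)$. Their sum is zero, and any $e-1$ of them are linearly independent.
\end{enumerate}
Then $\RC(G)\ge ed$.
\end{lem}

\begin{proof}
For $j\in[e]$ and $l\in[d]$, define $\varphi_{j,l}:Y_j\to\F_2$ by
\[
\varphi_{j,l}(\alpha,w)=w_l\quad(l<d),\qquad\varphi_{j,d}(\alpha,w)=\chi_j(\alpha)+w_1+\dots+w_{d-1}.
\]
The two fibres of $\varphi_{j,l}$ have equal size. By Lemma~\ref{l: pack}, there is $R_{j,l}\in\Pi$ in which these fibres lie inside two different blocks, each atom other than $Y_j$ lies inside a block, and each block contains a small atom. Obtain $R^*_{1,d}$ from $R_{1,d}$ by interchanging the two fibres.

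Let $I$ list the members of $\Lambda_0$, the $P_i$, and the $R_{j,l}$. Let $J$ be the same list with $R_{1,d}$ replaced by $R^*_{1,d}$. Put $\varepsilon_{1,d}=1$, and $\varepsilon_{j,l}=0$ otherwise. If $g$ fixes every atom, then, because of the small atoms, $g$ carries $R_{j,l}$ to the corresponding entry of $J$ if and only if
\begin{equation}\label{e: shift}
\varphi_{j,l}(y^g)=\varphi_{j,l}(y)+\varepsilon_{j,l}\quad\textrm{for all }y\in Y_j.
\end{equation}

Suppose that $I^g=J$. By Lemma~\ref{l: pin}, $g$ fixes every atom. So it preserves the union of the two labelled blocks of $P_i$, and it adds some $h_i\in\F_2$ to their labels. Summing \eqref{e: shift} over $l$, we find that $\chi_j(h)=\varepsilon_{j,d}$ for all $j$. These equations sum to $0=1$. Thus $I$ and $J$ are inequivalent.

Now fix $j$ and $l$. Choose $h\in\F_2^n$ with $\chi_i(h)=\varepsilon_{i,d}$ for all $i\ne j$; then $\chi_j(h)=\varepsilon_{j,d}+1$. Let $g$ act on each atom $A$ by adding to $\alpha$ the restriction of $h$ to $E(A)$. If $l<d$, let $g$ also add $1$ to the coordinate $w_l$ on $Y_j$. Then $g$ fixes each $P_i$ and each member of $\Lambda_0$, and it satisfies \eqref{e: shift} for every pair other than $(j,l)$. So all $ed$ entries $R_{j,l}$ are essential, and Lemma~\ref{l: forbidden} applies.
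\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: lower}]
In each case we exhibit the data for Lemma~\ref{l: main}. Except for the atoms $Y_j$, the set $W(A)$ has one element.

\smallskip

\noindent\textsc{Case 1. }$a\ge3$.

\smallskip

\noindent Put $u=1$, $M=2^\lambda$, $d=\lambda-1$ and $n=e=\lfloor a(\lambda-1)/2\rfloor$. Since $\lambda\ge3$, we have $n\ge\lambda$ and $\beta\ge\lambda+1$. Also $M\le b/\beta^3$. Read indices modulo $n$, and write
\[
2b-2M=q\lambda M+2q',\qquad 0\le2q'<\lambda M.
\]
For each $j$, take the following atoms:
\begin{itemize}
\item one atom $Y_j$, of size $M$, with $E=\{j,j+1\}$;
\item $q$ atoms, of size $M$, with $E=\{j,j+1,\dots,j+\lambda-1\}$;
\item $q'$ atoms, of size $2$, with $E=\{j\}$.
\end{itemize}
Their total size is at most
\[
\frac{a(\lambda-1)}2\Big(\frac{2b}\lambda+(\lambda+1)M\Big)\le ab\Big(1-\frac1\beta+\frac1{2\beta}\Big)\le ab-2aM.
\]
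Let each of the remaining points be a small atom, with $E=\emptyset$. This gives a system of atoms.

For each $i$, the atoms with $i\in E$ have total size $2M+q\lambda M+2q'=2b$. The coordinate $\alpha_i$ divides their union into two blocks of size $b$. Lemma~\ref{l: pack} arranges the other atoms into $a-2$ blocks, and this defines $P_i$. Finally put $\chi_j(\alpha)=\alpha_j+\alpha_{j+1}$. Lemma~\ref{l: main} gives $\RC(G)\ge n(\lambda-1)$.

\smallskip

\noindent\textsc{Case 2. }$a=2$.

\smallskip

\noindent Put $n=s$, $e=s+1$, $u=2^s$, $d=\lfloor\beta-s-\log(s+5)\rfloor+2$ and $M=2^{s+d-1}$. Since $\beta\ge6$ and $s\le\beta/2$, we have $d\ge2$. Also $(s+5)M\le2b$. Take $s+1$ atoms $Y_j=\F_2^s\times\F_2^{d-1}$. At least $4M$ points remain, and we divide them into small atoms, each a copy of $\F_2^s$.

Every atom has $E=[s]$, so the coordinate $\alpha_i$ defines a partition $P_i\in\Pi$. Put $\chi_j(\alpha)=\alpha_j$ for $j\le s$, and $\chi_{s+1}=\chi_1+\dots+\chi_s$. Lemma~\ref{l: main} gives $\RC(G)\ge(s+1)d$.
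\end{proof}

\section{Alternating groups on partitions}\label{s: alt}

In this section $G=\Alt(N)$ acts on $\Pi$, but all stabilizers are taken in $\Sym(N)$. Put $t_0=N-3$ if $a=2$, and $t_0=N-a-2$ if $a\ge3$.

\begin{prop}\label{p: alt}\leavevmode
\begin{enumerate}
\item If $b\ge4$, then $\RC(G)\ge t_0$.
\item If $b\ge32$, then $\RC(G)\le t_0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem B]
Proposition~\ref{p: alt} gives the exact value for $b\ge32$. For $b<32$, the order of magnitude follows from Lemma~\ref{l: cycle}, \eqref{e: cst} and \eqref{e: length}.
\end{proof}

\subsection{Proving Proposition~\ref{p: alt}(1)}

Let $P=\{B_1,\dots,B_a\}\in\Pi$. Choose distinct points $z_1\in B_1$, $z_2\in B_2$, and $c_j\in B_j$ for $j\in[a]$. Let $X$ be the set of the other $N-a-2$ points; it meets every block in at least two points. For $x\in X$, put $z(x)=z_2$ if $x\in B_1$, and $z(x)=z_1$ otherwise. Obtain $P_x$ from $P$ by interchanging $x$ and $z(x)$. Let $I$ list $P$ and all the $P_x$.

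The only cells of $(P,P_x)$ of size one are $\{x\}$ and $\{z(x)\}$. So a permutation that fixes $I$ fixes each pair $\{x,z(x)\}$. It therefore fixes $z_1$, $z_2$ and every point of $X$, then every block of $P$, and finally every $c_j$. Thus $I$ has trivial stabilizer. If $g$ is an odd permutation, then $I$ and $J=I^g$ are inequivalent under $G$.

For $x\in X\cap B_j$, the transposition $(x\ c_j)$ fixes every entry of $I$ except $P_x$. Its product with $g$ is even, so the entry $P_x$ is essential. When $a=2$, the points $z_1$ and $z_2$ lie in a common block of every $P_x$, and the transposition $(z_1\ z_2)$ shows that $P$ is essential too. So $(I,J)$ is a forbidden configuration of weight $t_0$.\qed

\subsection{Proving Proposition~\ref{p: alt}(2)}

Let $(I,J)$ be a critical pair for $G$, with $I=(P_1,\dots,P_t)$. For $b\ge32$ we have
\begin{equation}\label{e: 32}
\tfrac12(\beta+1)(\beta+5)\le b-2\qquad\textrm{and}\qquad\tfrac12b-\beta-6\ge5.
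\end{equation}
Indeed, equality holds in both when $b=32$, and differentiation shows that both improve as $b$ grows.

If $I$ and $J$ are inequivalent under $\Sym(N)$, then they form a critical pair for that group. In this case $t\le a(b-2)\le t_0$, by Proposition~\ref{p: upper} and \eqref{e: 32}.

We may therefore assume that $J=I^g$ with $g$ odd. Then the stabilizer of $I$ contains no odd permutation, whereas for each $i$ some odd permutation fixes all the $P_j$ with $j\ne i$. In particular, the cells of $I$ are single points. Choose a minimal $S\subseteq[t]$ such that the cells of $I_S$ are single points, and let $\Gamma$ be the stabilizer of $I_S$. Adding the other partitions one at a time makes the stabilizer strictly smaller at each step, so
\begin{equation}\label{e: SG}
t\le|S|+\ell(\Gamma).
\end{equation}

\smallskip

\noindent\textsc{Case 1. }$\Gamma\ne1$.

\smallskip

\noindent For non-empty $S_1\subseteq S$, let $U(S_1)$ be the union of those cells of $I_{S_1}$ that are moved by $\Gamma$. This set grows with $S_1$, and it contains every moved block of each $P_j$ with $j\in S_1$. Begin with $|S_1|=1$. Whenever some $P_j$, with $j\in S$, has a moved block with fewer than $b/2$ points in $U(S_1)$, add $j$ to $S_1$. Each such step enlarges $U(S_1)$ by more than $b/2$.

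Let $U$ be the final set $U(S_1)$, and put $u=|U|$. Then $|S_1|\le1+2u/b$, and every moved block of every member of $I_S$ has at least $b/2$ points in $U$. The group $\Gamma$ acts faithfully on the cells of $I_S$. Hence it moves at least two blocks of some member of $I_S$, so that $u\ge b$. Moreover Lemma~\ref{l: length} gives $\ell(\Gamma)\le u(\beta+3)/b$.

Now add the elements of $S\setminus S_1$ to $S_1$, one at a time. By the minimality of $S$, each step splits some cell. Outside $U$ we start with at least $(N-u)/b$ cells, so at most $(N-u)(1-1/b)$ steps split a cell there. Every cell inside $U$ is moved by $\Gamma$, and all our partitions are $\Gamma$-invariant. So a step that splits one cell inside $U$ splits at least two, and there are at most $u/2$ such steps. By \eqref{e: SG} and \eqref{e: 32},
\begin{align*}
t&\le1+\frac{2u}b+(N-u)\Big(1-\frac1b\Big)+\frac u2+\frac{u(\beta+3)}b\\
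&=N-a+1-\frac ub\Big(\frac b2-\beta-6\Big)\le N-a-4<t_0.
\end{align*}

\smallskip

\noindent\textsc{Case 2. }$\Gamma=1$.

\smallskip

\noindent Here $S=[t]$, by \eqref{e: SG}. So for each $j$ there is a pair of points $e_j$ that is separated by $P_j$ and by no other member of $I$. Let $F$ be the graph on $[N]$ with edges $e_1,\dots,e_t$. Each component of $F-e_j$ lies inside a block of $P_j$, and the two ends of $e_j$ lie in different blocks. It follows that $F$ is a forest, with $N-t$ components. We may assume that $N-t\le a+1$, since otherwise $t\le t_0$.

We make two observations. First, every component of $F$ has size at most $b$. If two components contain edges, then every component lies inside a block of some $P_j$, and this is clear. If only one does, it has at least $N-a$ points. Deleting a leaf then leaves at least $N-a-1>b$ points in one block, which is impossible.

Second, if $a-1$ components have size $b$, then no other component contains an edge. Indeed, if $e_j$ were such an edge, those $a-1$ components would be blocks of $P_j$, and the remaining block would contain both ends of $e_j$.

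Together these observations show that $N-t\ge a+1$. This finishes the proof when $a=2$.

Suppose finally that $a\ge3$, so that $F$ has exactly $a+1$ components. Then $F-e_1$ has $a+2<2a$ components, and so one of them is an entire block of $P_1$. Hence $F$ has a component $C$ of size $b$. Let $x$ be a leaf of $C$, lying on the edge $e_j$. The block of $P_j$ that contains $C\setminus\{x\}$ has exactly one further point. This point is not $x$, so it is an isolated vertex of $F$. The other $a$ components contain $N-1$ points in all. Therefore $a-1$ of them have size $b$ and one has size $b-1$, which contradicts the second observation.\qed

\section{Large-base groups}\label{s: large}

Let $G$ be as in \eqref{e: large}, and let $\Delta$ be the set of $k$-subsets of $[m]$, so that $G$ acts on $\Omega=\Delta^r$. A tuple $I\in\Omega^t$ has \emph{coordinate tuples} $I^{(1)},\dots,I^{(r)}\in\Delta^t$. The stabilizer in $\Sym(m)$ of a tuple of subsets is a direct product of symmetric groups. So either it is trivial, in which case we call the tuple \emph{rigid}, or it contains a transposition.

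\begin{lem}\label{l: signs}
Let $c$ be a colouring of $[r]$, and let $K(\gamma)\in\Delta^t$ for each colour $\gamma$. For $j\in[r]$, let $\xi_j,\eta_j\in\Sym(m)$ have signs $x_j,y_j$. Define $I,J\in\Omega^t$ by
\[
I^{(j)}=K(c(j))^{\xi_j},\qquad J^{(j)}=K(c(j))^{\eta_j}.
\]
For $S\subseteq[t]$, let $R(S)$ be the set of colours $\gamma$ for which $K(\gamma)_S$ is rigid.

If $R(S)$ is not an obstruction for $(c,x,y)$, then $I_S$ and $J_S$ are equivalent under $G$. The converse holds provided that the tuples $K(\gamma)_S$ are pairwise inequivalent under $\Sym(m)$.
\end{lem}

\begin{proof}
Let $g=(g_1,\dots,g_r)\pi\in G$, where $\pi$ preserves $c$. Then $g$ carries $I_S$ to $J_S$ if and only if $\xi_jg_j\eta_{j^\pi}^{-1}$ fixes $K(c(j))_S$ for every $j$. Since $G\ge\Alt(m)^r$, we are free to change each $g_j$ by an even permutation. So the condition for $j$ can always be met when $c(j)\notin R(S)$. When $c(j)\in R(S)$, it can be met exactly when $\sgn(g_j)x_j=y_{j^\pi}$. This proves the first claim. It also proves the converse, because the proviso forces any element carrying $I_S$ to $J_S$ to preserve $c$.
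\end{proof}

\begin{proof}[Proof of Theorem C]
Write $w=w(G)$.

\smallskip

\noindent\textsc{The lower bound.}

\smallskip

\noindent We may assume that $w\ge1$. Partition $[m]$ as $U\cup V\cup\{z,z'\}$, with $|U|=k-1$ and $|V|=m-k-1$. Put $A=U\cup\{z\}$ and $A'=U\cup\{z'\}$. Choose $v_0\in V$ and, if $k\ge2$, choose $u_0\in U$. Let $F_1,\dots,F_f$ be the $k$-sets
\[
U\cup\{v\}\quad(v\in V,\ v\ne v_0),\qquad(U\setminus\{u\})\cup\{z,z'\}\quad(u\in U,\ u\ne u_0).
\]
Then $f\ge m-4$, and the tuple $(A,A',F_1,\dots,F_f)$ is rigid. If any $F_l$ is deleted, the remaining sets are fixed by a transposition $(v\ v_0)$ or $(u\ u_0)$.

Let $R$ be a minimal obstruction of size $w$ for some $(c,x,y)$. Our tuples will be indexed by a symbol $*$, the colours, and the pairs in $R\times[f]$. For a colour $\gamma$, let $K(\gamma)$ have the entry $A'$ at $\gamma$, the entry $F_l$ at $(\gamma,l)$ if $\gamma\in R$, and the entry $A$ everywhere else. Comparing the entries at $*$ and $\gamma$ shows that these tuples are pairwise inequivalent. Moreover $K(\gamma)$ is rigid exactly when $\gamma\in R$.

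Choose permutations $\xi_j,\eta_j$ with signs $x_j,y_j$, and form $I$ and $J$ as in Lemma~\ref{l: signs}. They are inequivalent. After deleting an index $(\gamma,l)$, the set of colours with rigid tuples is $R\setminus\{\gamma\}$, which is not an obstruction. So $(I,J)$ is a forbidden configuration of weight $wf\ge w(m-4)$.

\smallskip

\noindent\textsc{The upper bound.}

\smallskip

\noindent Let $(I,J)$ be a critical pair of length $t$, and consider the $2r$ coordinate tuples of $I$ and $J$. Begin with $S=\emptyset$. Suppose that two of these tuples are inequivalent under $\Sym(m)$, while their restrictions to $S$ are equivalent. By \eqref{e: cms}, we can make the restrictions inequivalent by adding at most $\log k+2$ indices to $S$. This increases the number of equivalence classes among the $2r$ restrictions. So the process stops, with
\[
|S|\le(2r-1)(\log k+2).
\]

If $S=[t]$, we are done. Otherwise we may assume that $I_S=J_S$. By the choice of $S$, the tuples $I^{(j)}$ and $J^{(j)}$ then lie in the same orbit of $\Sym(m)$. Take this orbit to be the colour $c(j)$, and choose a representative $K(\gamma)$ of each colour. We are now in the situation of Lemma~\ref{l: signs}, and its proviso holds for every set of indices that contains $S$.

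It follows that $R([t])$ is an obstruction. It contains a minimal obstruction $R$, and $|R|\le w$. Every rigid tuple has a rigid subtuple of length at most $m-1$, obtained by repeatedly choosing a subset that refines the partition of $[m]$ defined by the earlier choices. So we can add at most $w(m-1)$ indices to $S$ to get a set $S'$ with $R\subseteq R(S')$. By Lemma~\ref{l: signs}, the tuples $I_{S'}$ and $J_{S'}$ are inequivalent. As $(I,J)$ is critical, $S'=[t]$, and the bound follows.
\end{proof}

\end{document}
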